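\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\lcr}{\mathrm{lcr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{Crossing numbers of random graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Every graph with $m$ edges can be drawn on the surface of genus $g\ge2$ with $O(\frac{m^2}{g}\log^2 g)$ crossings. We prove that a random regular graph needs this many for every $g$ up to $1-\varepsilon$ times its genus. This closes the polylogarithmic gap between the upper bounds of Shahrokhi, S\'ykora, Sz\'ekely and Vrt'o and of Dujmovi\'c, Eppstein and Wood and the lower bounds for graphs of bounded degree. We then show that the random graph $G(n,n^{-\alpha})$ has a sharp threshold at $g=\frac{\alpha}{2(2-\alpha)}m$, which is in general smaller than its genus. Below the threshold its crossing number is $\Theta(\frac{m^2}{g}\log^2 g)$. Above it, a bounded number of crossings per edge suffices.

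\section{Introduction}

When a graph is drawn on a surface, handles can be traded for crossings. A graph with $m$ edges has a drawing in the plane with $O(m^2)$ crossings, and a drawing with no crossing on a surface of genus at most $m/2$. We are interested in what happens in between. Let $\Cr_g(G)$ be the least number of crossings in a drawing of $G$ on the closed orientable surface of genus $g$. Let $\lcr_g(G)$ be the least $K$ such that $G$ has a drawing on this surface with at most $K$ crossings on each edge. Clearly $\Cr_g(G)\le \frac m2\lcr_g(G)$.

Shahrokhi, S\'ykora, Sz\'ekely and Vrt'o~\cite{SSSV} proved the first of the bounds
\begin{equation}\label{eq:known}
\Cr_g(G)=O\Big(\frac{m^2}{g}\log^2 g\Big),\qquad \lcr_g(G)=O\Big(\frac{m}{g}\log^2 g\Big)\qquad(2\le g<m),
\end{equation}
and Dujmovi\'c, Eppstein and Wood~\cite{DEW} proved the second. The lower bounds in both papers fall short by the factor $\log^2 g$.

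For random graphs, the two ends of the range are well understood. The planar crossing number is of order $m^2$ once the average degree is large enough~\cite{PT,ST}, and the genus was found by Archdeacon and Grable~\cite{AG} and by R\"odl and Thomas~\cite{RT}. In this paper we treat the genera between these two ends.

\subsection{Lower bounds: the logarithms are needed for sparse graphs}

Hubard, de Mesmay and Parlier~\cite{HMP} showed that \eqref{eq:known} is tight for every graph with $n$ vertices and $m\ge 10^6\max(n^{3/2},ng,n^2/g^{1/2-\varepsilon})$ edges. This hypothesis forces the average degree to exceed $\sqrt n$ and the genus to be below $\sqrt m$. For graphs of bounded degree, we know of no earlier bound better than the $\Omega(m^2/g)$ satisfied by expanders. Our first result closes this gap.

\begin{theorem}\label{thm:regular}
For every $d\ge3$ and $\varepsilon>0$ there is $c>0$ such that, with high probability, a uniformly random $d$-regular graph $G$ on $n$ vertices satisfies
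\[
\Cr_g(G)\ge c\,\frac{n^2}{g}\log^2 g\qquad\text{for all } 2\le g\le(1-\varepsilon)\frac{(d-2)n}{4}.
\]
\end{theorem}

The range of $g$ is best possible, since a connected $d$-regular graph has genus at most $\frac{(d-2)n}{4}+\frac12$. For instance, a random cubic graph embeds on a surface of genus about $n/4$, but on a surface of genus $0.249n$ its average edge must be crossed $\Omega(\log^2 n)$ times.

Take $d\ge2/\varepsilon$, and add a bounded number of isolated edges to reach a prescribed size. This settles the extremal problem behind \eqref{eq:known} in essentially its whole range.

\begin{corollary}
Fix $\varepsilon>0$, and let $m$ be large and $2\le g\le(\frac12-\varepsilon)m$. Over all graphs with $m$ edges, the maximum of $\Cr_g$ is $\Theta_\varepsilon(\frac{m^2}{g}\log^2g)$ and the maximum of $\lcr_g$ is $\Theta_\varepsilon(\frac mg\log^2 g)$. Both orders are attained by graphs of maximum degree $O(1/\varepsilon)$.
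\end{corollary}

The proof shows that graphs with few crossings have short descriptions. Its geometric input is a length estimate: in a drawing with $k$ crossings, the edges have total length about $\sqrt{gk}$ when measured in a suitable metric of area $O(g)$. In~\cite{HMP,HP} such an estimate is obtained for a hyperbolic metric, using circle packings and the Cauchy--Schwarz inequality, and is then played against the exponential growth of balls. We prove a combinatorial version, Lemma~\ref{lem:routing}, in which the metric is a graph with $O(g)$ edges. There are roughly $g^{2g}$ such graphs, and few enough ways to route short edges in each of them that a union bound applies. A comparison of this kind between numbers of objects was used by Guth, Parlier and Young~\cite{GPY} for pants decompositions of random surfaces.

\subsection{Upper bounds: a threshold below the genus}

Now let $p=n^{-\alpha}$ with $0<\alpha<1$ fixed, and let $m=p\binom n2$. There are about $n^{\alpha m}$ graphs with $m$ edges, so the union bound stops working when $g^{2g}$ reaches this number. That happens near
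\[
g^*=\frac{\alpha}{2(2-\alpha)}\,m .
\]
Our second result says that the crossing number really does change its behaviour at this point.

\begin{theorem}\label{thm:binomial}
For all $\alpha,\varepsilon\in(0,1)$ there are $c,K>0$ such that, with high probability, $G=G(n,n^{-\alpha})$ satisfies
\begin{enumerate}
\item[(i)] $\Cr_g(G)\ge c\,\dfrac{m^2}{g}\log^2 g$ for all $2\le g\le(1-\varepsilon)g^*$;
\item[(ii)] $\lcr_g(G)\le K$ for all $g\ge(1+\varepsilon)g^*$.
\end{enumerate}
\end{theorem}

R\"odl and Thomas~\cite{RT} proved that if $\frac{j-1}{j}<\alpha<\frac{j}{j+1}$ for an integer $j\ge1$, then with high probability $G$ has genus $\gamma=(1+o(1))\frac{j}{2(j+2)}m$. As a function of $\alpha$, the ratio $\gamma/m$ is thus a staircase. The ratio $g^*/m$ is a smooth curve that lies under this staircase and touches it at the points $\alpha=\frac j{j+1}$. A handle can remove any one crossing, so $\Cr_g(G)\ge\gamma-g$. Together with \eqref{eq:known} and Theorem~\ref{thm:binomial}, this gives for all other $\alpha$
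\[
\Cr_g(G)=\begin{cases}
\Theta\big(\frac{m^2}{g}\log^2 g\big)&\text{if } 2\le g\le(1-\varepsilon)g^*,\\[2pt]
\Theta(m)&\text{if }(1+\varepsilon)g^*\le g\le(1-\varepsilon)\gamma,\\[2pt]
0&\text{if } g\ge\gamma .
\end{cases}
\]
For example, when $\alpha=1/4$ the crossing number drops by a factor of order $\log^2 n$ near $g=m/14$, and it vanishes only near $g=m/6$.

The drawings in (ii) are made of polygons of bounded size, with the edges of $G$ drawn as diagonals. The sides of the polygons are auxiliary and are erased at the end. As in~\cite{AG,RT}, we find the polygons through an almost perfect matching in a hypergraph. The new feature is that we glue them in layers: half of the sides of each polygon are already there, and the other half are created for later use. This is what lets us reach the counting threshold.

\begin{remark}
The lower bounds are not constructive, and we know no explicit graphs of bounded degree that satisfy Theorem~\ref{thm:regular}. We also do not determine the constants hidden in the $\Theta(\cdot)$ notation, or the behaviour when $g=(1+o(1))g^*$.
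\end{remark}

\section{Preliminaries}

Graphs are simple unless we call them multigraphs, and $[n]=\{1,\dots,n\}$. We write $\Sigma_g$ for the closed orientable surface of genus $g$. In a drawing, no edge passes through a vertex or crosses itself, and no three edges cross at one point. Logarithms are natural, and ``with high probability'' means with probability tending to $1$ as $n\to\infty$. The letter $C$ denotes a constant whose value may change from line to line.

Both $\Cr_g$ and $\lcr_g$ are nonincreasing in $g$. By Euler's formula, a graph with $N$ vertices that embeds in $\Sigma_g$ has at most $3N+6g$ edges, and at most $2N+4g$ if it is bipartite. A choice of cyclic orders of the edges at the vertices of a multigraph with $E$ edges determines an embedding of each component in an orientable surface. The sum of the genera of these surfaces is at most $E/2$. See~\cite{MT} for these facts.

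We use three separator theorems, in which parallel edges play no role. Vertex weights are nonnegative.
\begin{enumerate}
\item[(S1)] A graph with $N$ vertices that embeds in $\Sigma_g$ can be made planar by deleting $O(\sqrt{gN})$ vertices~\cite{DV}.
\item[(S2)] The vertices of a weighted planar graph with $N$ vertices can be partitioned into $A,B,S$ so that $|S|\le3\sqrt N$, no edge joins $A$ to $B$, and each of $A$ and $B$ has at most $2/3$ of the total weight~\cite{LT1}.
\item[(S3)] If the total weight of a planar graph with $N$ vertices is at most $1$ and $0<\theta\le 1$, one can delete $O(\sqrt{N/\theta})$ vertices so that every remaining component has weight at most $\theta$~\cite{LT2}.
\end{enumerate}

A \emph{fractional matching} in a hypergraph is an assignment of nonnegative weights to the edges such that the edges containing any one vertex have total weight at most $1$. We need Kahn's version of the Frankl--R\"odl--Pippenger theorem.

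\begin{theorem}[\cite{Kahn}]\label{thm:kahn}
For all $r$ and $\eta>0$ there is $\delta>0$ with the following property. Suppose that a hypergraph with edges of size at most $r$ has a fractional matching of total weight $w$, in which the edges containing any two distinct vertices have total weight at most $\delta$. Then the hypergraph has at least $(1-\eta)w$ pairwise disjoint edges.
\end{theorem}

\section{The lower bound}

We first turn a drawing into a routing in a small graph.

\begin{lemma}\label{lem:routing}
For every $\Delta$ there is $C$ such that the following holds. Let $G$ have $n$ vertices and maximum degree at most $\Delta$, let $\Cr_g(G)\le k$, and let $s\ge g\ge1$ be integers. Then there are
\begin{itemize}
\item a graph $H$ that embeds in $\Sigma_g$ and has at most $Cs$ vertices and at most $Cs$ edges,
\item a map $\varphi\colon V(G)\to V(H)$ whose fibres have size at most $2\lceil n/s\rceil$,
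\item for each edge $uv$ of $G$ with an arbitrary orientation, a walk in $H$ from $\varphi(u)$ to $\varphi(v)$,
\end{itemize}
such that the walks together leave each vertex of $H$ at most $C\sqrt{(n+k+s)/s}$ times.
\end{lemma}

\begin{proof}
We may assume that $\Delta\ge4$ and that $k$ is an integer. Take an optimal drawing, place a new vertex at each crossing, and add isolated vertices until there are $N=n+k+s$ vertices. This gives a multigraph $P$ of maximum degree at most $\Delta$, embedded in $\Sigma_g$, in which the edges of $G$ are edge-disjoint paths. Put $r=N/s$, $\nu=\lceil n/s\rceil$ and $W=12\Delta\sqrt r$.

\medskip\noindent\emph{Step 1: small pieces.}
Apply (S1) to $P$. Then apply (S3) with $\theta=\frac1{2s}$, giving weight $\frac1{2N}$ to every vertex and an additional $\frac1{2n}$ to every vertex of $G$. We obtain a set $X$ of $O(\sqrt{sN})=O(s\sqrt r)$ vertices such that each component of $P-X$ is planar, has at most $r$ vertices, and contains at most $\nu$ vertices of $G$. Call these components \emph{pieces}. For a vertex set $Z$, let $b(Z)$ be the number of edges of $P$ with exactly one end in $Z$.

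\medskip\noindent\emph{Step 2: short boundaries.}
This step follows Frederickson~\cite{Fre}. Suppose that a piece $Z$ has $b=b(Z)>W$. Apply (S2) to $Z$, weighting each vertex by its number of edges to $X$. Add $S$ to $X$, and replace $Z$ by the two pieces $A$ and $B$, which need not be connected. We have
\[
b(A),\,b(B)\le \tfrac23b+3\Delta\sqrt r,\qquad b(A)+b(B)\le b+3\Delta\sqrt r .
\]
Consider the sum of $\max(0,b(Z)-W/3)$ over all pieces. Whether two, one or none of $b(A)$ and $b(B)$ exceed $W/3$, this sum drops by at least $W/3-3\Delta\sqrt r=\Delta\sqrt r$. Initially it is at most $\Delta|X|$. So the process stops after $O(s)$ splits, each of which adds at most $3\sqrt r$ vertices to $X$. At the end we still have $|X|=O(s\sqrt r)$, and every component $Z$ of $P-X$ has $b(Z)\le W$.

\medskip\noindent\emph{Step 3: few cells.}
Call the components of $P-X$ and the single vertices of $X$ \emph{cells}. Give a cell $Z$ the weight $b(Z)/W+|Z\cap V(G)|/\nu$. Each weight is at most $2$, and the total is at most $2\Delta|X|/W+s=O(s)$. A cell is \emph{light} if its weight is less than $1$, and \emph{heavy} otherwise. As long as two light cells are adjacent, merge them and add their weights. Cells remain connected and of weight at most $2$. Contracting each of them, and discarding loops and repeated edges, gives a graph $H_0$ that embeds in $\Sigma_g$. It has $h=O(s)$ heavy vertices, and no two of its light vertices are adjacent.

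If $a$ light vertices have degree at least $3$, Euler's formula for bipartite graphs gives $3a\le2(a+h)+4g$, so $a=O(s)$. The light vertices of degree at most $2$ have at most $1+h+(3h+6g)=O(s)$ distinct neighbourhoods, because the neighbourhoods of size two are the edges of a minor of $H_0$ on the heavy vertices. As long as two light vertices of degree at most $2$ have the same neighbourhood, identify them and add their weights. The resulting graph $H$ is isomorphic to a subgraph of $H_0$. It has $O(s)$ vertices, and hence $O(s)$ edges.

Let $\varphi$ be the quotient map from $V(P)$ to $V(H)$. All weights are at most $2$, so each fibre contains at most $2\nu$ vertices of $G$ and is left by at most $2W$ edges of $P$. The paths of $P$ that represent the edges of $G$ therefore project to walks with the required property.
\end{proof}

Next we count the possible graphs $H$. Estimates of this type are standard, see for instance~\cite{MS}. We include a proof because the exponent $2g$ determines our thresholds.

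\begin{lemma}\label{lem:maps}
For $g\ge1$, there are at most $C^Mg^{2g}$ isomorphism classes of graphs that embed in $\Sigma_g$ and have at most $M$ vertices and at most $M$ edges.
\end{lemma}

\begin{proof}
Such a graph can be made connected by adding fewer than $M$ edges inside faces. At the cost of a factor $4^M$, we may therefore count connected graphs with at most $2M$ edges. Take an embedding of minimum genus $h\le g$, whose faces are disks. Delete edges that separate two distinct faces until a single face is left. What remains is a spanning tree and $2h\le2M$ further edges.

Walking around the tree, we record it together with the positions of the $4h$ ends of these further edges as a word of length $O(M)$ in three letters. There are at most $(4h)^{2h}\le C^Mg^{2g}$ ways to pair up these ends. The deleted edges are noncrossing chords of the single face, so they are recorded by a second word of length $O(M)$ in three letters.
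\end{proof}

The two lemmas combine to bound the number of graphs with few crossings.

\begin{proposition}\label{prop:count}
\begin{enumerate}
\item[(a)] Let $1\le g\le\Delta n$. The number of graphs on $[n]$ with $t$ edges, maximum degree at most $\Delta$ and $\Cr_g\le k$ is at most
\[
n^t\,g^{2g+n-t}\exp\big(C(n+\sqrt{gk})\big),
\]
where $C$ depends only on $\Delta$.
\item[(b)] Let $1\le g\le t$. The number of graphs on $[n]$ with $t$ edges and $\Cr_g\le k$ is at most
\[
n^n\,g^{2g}\exp\big(C(t+\sqrt{tk})\big),
\]
where $C$ is absolute.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be a graph on $[n]$ with $t$ edges and maximum degree at most $\Delta$. Orient each edge away from its smaller end, and order the edges lexicographically. Apply Lemma~\ref{lem:routing}, and let $L=\lceil C\sqrt{(n+k+s)/s}\,\rceil$ bound the number of departures from a vertex of $H$. We can recover $G$ from the following data.
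\begin{enumerate}
\item The graph $H$. By Lemma~\ref{lem:maps} there are at most $C^sg^{2g}$ choices.
\item The map $\varphi$. There are at most $(Cs)^n$ choices.
\item The out-degrees in $G$. There are at most $(\Delta+1)^n$ choices.
\item The lengths of the $t$ walks. They sum to at most $L|V(H)|$, so there are at most $2^{t+L|V(H)|}$ choices.
\item For each vertex $z$ of $H$, the list of neighbours to which the successive departures from $z$ lead, when the walks are traversed in order. There are at most
\[
\prod_z(\deg z+1)^L\le\prod_z2^{L\deg z}=4^{L|E(H)|}
\]
choices.
\item For each edge, the position of its head in its fibre. There are at most $(2\lceil n/s\rceil)^t$ choices.
\end{enumerate}
Indeed, items 2 and 3 give the tail of each edge and the start of its walk. Items 4 and 5 then let us trace the walks one after another, and item 6 gives the heads. Since $sL=O(n+s+\sqrt{sk})$, items 3, 4 and 5 together contribute a factor $\exp(C(n+s+\sqrt{sk}))$.

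For (a), take $s=g$. Then $\lceil n/g\rceil\le(\Delta+1)n/g$ and $t\le\Delta n$, and the product of the six bounds has the stated form.

For (b), delete the isolated vertices of $G$. Replace every other vertex $v$ by a path on $\deg v$ vertices, drawn in a small disk around $v$, with one edge of $G$ attached to each of them. This gives a graph $G'$ with $2t$ vertices, at most $3t$ edges, maximum degree at most $3$, and $\Cr_g(G')\le k$. Encode $G'$ as above with $s=2t$. We only need $G'$ up to isomorphism, so we may number its vertices to make $\varphi$ nondecreasing, which reduces item 2 to $C^t$ choices. Hence there are at most $g^{2g}\exp(C(t+\sqrt{tk}))$ possible isomorphism classes. To recover $G$, we choose the edges of $G'$ to contract, in at most $2^{3t}$ ways, and label the resulting vertices, in at most $n^n$ ways.
\end{proof}

Both lower bounds follow from this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
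Let $m=dn/2$. The number of $d$-regular graphs on $[n]$ is at least $n^me^{-Cn}$~\cite{Bol}. Our hypothesis reads $2g\le(1-\varepsilon)(m-n)$, and $m-n\ge n/2$. So Proposition~\ref{prop:count}(a) gives
\[
\Pr\big(\Cr_g(G)\le k\big)\le\exp\Big(-\frac{\varepsilon}{2}\,n\log g+Cn+C\sqrt{gk}\Big).
\]
Take $k=c_1n^2\log^2 g/g$ with $C\sqrt{c_1}=\varepsilon/4$. The right-hand side is at most $e^{-n}$ whenever $g$ is at least some constant $g_0$. A union bound proves the theorem for all $g\ge g_0$. For $2\le g<g_0$, use $\Cr_g\ge\Cr_{g_0}$ and decrease the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}(i)]
Let $M$ be the number of edges of $G$. With high probability $M=(1+o(1))m$ and all degrees are at most $3M/n$. Condition on a value of $M$ in this range. As before, it suffices to treat $g\ge g_0$ for a large constant $g_0$.

For each $g$ we will choose an integer $t\le M$ and declare some graphs on $[n]$ with $t$ edges to be \emph{bad}. They will form a proportion at most $e^{-n}$ of all such graphs. Let $F$ consist of $t$ edges of $G$ chosen uniformly at random. Over the randomness of both $G$ and this choice, $F$ is a uniformly random graph with $t$ edges. By Markov's inequality and a union bound over fewer than $n^2$ values of $g$, with high probability $G$ is such that, for every $g$,
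\begin{equation}\label{eq:bad}
\Pr(F\text{ is bad}\mid G)\le\tfrac14 .
\end{equation}
Fix such a $G$, with all degrees at most $3M/n$. Each crossing of an optimal drawing of $G$ survives in $F$ with probability at most $(t/M)^2$. Therefore, with probability at least $3/4$,
\begin{equation}\label{eq:sample}
\Cr_g(F)\le4(t/M)^2\,\Cr_g(G).
\end{equation}

\medskip\noindent\textbf{Case 1: $g_0\le g\le n$.}
Let $t=8n$ and $k=c_1n^2\log^2g/g$. A graph is bad if it has a subgraph with $4n$ edges, maximum degree at most $600$ and $\Cr_g\le k$. By Proposition~\ref{prop:count}(a), there are at most $n^{4n}g^{-n}\exp(C(n+\sqrt{gk}))$ such subgraphs. There are at most $n^{4n}$ ways to add the other $4n$ edges, and at least $(n/17)^{8n}$ graphs with $8n$ edges. So the proportion of bad graphs is at most $e^{-n}$ if $c_1$ is small and $g_0$ is large.

The bound on the degrees of $G$ gives
\[
\E\sum_v\deg_F(v)^2\le2t+n\,(3M/n)^2(t/M)^2<600n .
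\]
So the expected number of edges of $F$ that meet a vertex of degree more than $600$ is less than $n$. With probability at least $3/4$ there are at most $4n$ of them. Hence some $F$ has this property, is not bad, and satisfies \eqref{eq:sample}. For this $F$ we have $\Cr_g(F)>k$, and so
\[
\Cr_g(G)\ge\frac{M^2k}{4t^2}=\frac{c_1}{256}\cdot\frac{M^2}{g}\log^2g .
\]

\medskip\noindent\textbf{Case 2: $n<g\le(1-\varepsilon)g^*$.}
Let $t=\min(M,\lceil10g/\alpha\rceil)$, so that $g\le t\le11g/\alpha$. We claim that, for large $n$,
\begin{equation}\label{eq:entropy}
n\log n+2g\log g\le(1-\varepsilon/2)\,\alpha t\log n .
\end{equation}
If $t=\lceil10g/\alpha\rceil$, the left-hand side is at most $5g\log n\le\frac12\alpha t\log n$. If $t=M$, we use $\log g\le(2-\alpha)\log n$ and the definition of $g^*$ to get $2g\log g\le(1-\varepsilon)\alpha m\log n$, while $n=o(m)$. This proves the claim.

Let $k=c_2t\log^2n$, and call a graph bad if it has $\Cr_g\le k$. There are at least $(\binom n2/t)^t\ge(n^\alpha/2)^t$ graphs with $t$ edges. By Proposition~\ref{prop:count}(b) and \eqref{eq:entropy}, the proportion of bad graphs is at most
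\[
\exp\Big(-\frac\varepsilon2\,\alpha t\log n+Ct+C\sqrt{c_2}\;t\log n\Big),
\]
which is at most $e^{-n}$ if $c_2$ is small and $n$ is large. Some $F$ satisfies \eqref{eq:sample} and is not bad. Since $\log g\le2\log n$, we conclude that
\[
\Cr_g(G)\ge\frac{M^2k}{4t^2}\ge\frac{c_2\alpha}{176}\cdot\frac{M^2}{g}\log^2g .\qedhere
\]
\end{proof}

\section{The upper bound}

Every polygon in our drawing will carry a copy of one fixed pattern of diagonals. The pattern should be as dense as possible, while remaining sparse enough that almost every edge of the random graph lies in many copies. We write $e(S)$ for the number of edges spanned by a vertex set $S$.

\begin{lemma}\label{lem:pattern}
Let $\rho$ be rational with $1\le\rho<1/\alpha$. For some $u\ge2$, there is a graph $T$ with $2\rho u$ edges and $2u$ vertices $a_i,b_i$ $(i\in\Z/u\Z)$ such that
\begin{enumerate}
\item[(a)] $a_ib_i$ is an edge and $b_ia_{i+1}$ is not an edge, for every $i$;
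\item[(b)] $|S|-\alpha\,e(S)>2-\alpha$ for every vertex set $S$ with $|S|\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an even $\ell\ge4$ with $\ell\rho\in\Z$. Form a multigraph on $\Z/\ell\Z$ by joining $i$ to $i+1$ with $\lfloor(i+1)\rho\rfloor-\lfloor i\rho\rfloor\ge1$ edges. It has $\rho\ell$ edges and a perfect matching. A proper arc with $j$ vertices spans at most $(j-1)\rho+1\le j\rho$ edges, so $e(S)\le\rho|S|$ for every $S$.

Free groups are residually finite, so this multigraph has a finite cover $T_0$ of girth greater than $\lambda=2/(1-\alpha\rho)>2$. The cover is simple, has $\rho$ times as many edges as vertices, and has a perfect matching. It also satisfies $e(S)\le\rho|S|$. To see this, let $s_i$ be the number of vertices of $S$ above $i$. An edge between $i$ and $i+1$ has at most $\min(s_i,s_{i+1})$ lifts inside $S$. Hence
\[
e(S)\le\sum_{j\ge1}e(\{i:s_i\ge j\})\le\rho\sum_is_i=\rho|S| .
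\]

Let $T$ be the disjoint union of two copies of $T_0$. Number the edges of its perfect matching so that they alternate between the two copies. This gives (a). If $3\le|S|\le\lambda$, then $S$ spans a forest, and $|S|-\alpha e(S)\ge3-2\alpha>2-\alpha$. If $|S|>\lambda$, then $|S|-\alpha e(S)\ge(1-\alpha\rho)|S|>2$.
\end{proof}

Fix such a graph $T$. Its edges other than the $a_ib_i$ are called \emph{diagonals}. There are $f=(2\rho-1)u\ge u$ of them.

A \emph{reservoir of width $D$} is a family of ordered pairs of distinct elements of $[n]$, called \emph{items}, in which each element is the first entry of exactly $D$ items and the second entry of exactly $D$ items. Different items may be the same ordered pair. The \emph{multiplicity} of the reservoir is the largest number of times that a pair occurs.

A \emph{block} is a sequence $B=((x_i,y_i))_{i\in\Z/u\Z}$ of items whose $2u$ entries are distinct. We write $V(B)$ for the set of these entries. The \emph{diagonals} of $B$ are the images of the diagonals of $T$ under $a_i\mapsto x_i$, $b_i\mapsto y_i$. The \emph{outputs} of $B$ are the ordered pairs $(x_{i+1},y_i)$. The items, outputs and diagonals of $B$ are its \emph{resources}, and we regard these as three disjoint kinds of objects. By Lemma~\ref{lem:pattern}(a), two distinct resources of a block involve at least three vertices. A block is \emph{present} in a graph on $[n]$ if all its diagonals are edges of that graph.

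The next lemma produces one layer of polygons.

\begin{lemma}\label{lem:layer}
Fix $\eta\in(0,1)$ and $A\ge1$. Let $D=\Theta(np)$ and $q=\Theta(p)$ satisfy $unq/D\le\eta$. If $n$ is large, then for every reservoir of width $D$ and multiplicity at most $A$ the following holds. In $G(n,q)$ one can choose present blocks with pairwise disjoint sets of resources, so that the expected number of edges that are not diagonals of chosen blocks is at most $4\eta q\binom n2$.
\end{lemma}

\begin{proof}
All estimates are uniform in the reservoir. Since $D\to\infty$ and the multiplicity is bounded, there are $(1+o(1))(nD)^u$ blocks. The two ends of a diagonal of $T$ lie on different edges $a_ib_i$, so a given pair of vertices is a diagonal of $(1+o(1))\,2fD^2(nD)^{u-2}$ blocks. Give each present block the weight $1/\mu$, where
\[
\mu=2fD^2(nD)^{u-2}q^{f-1}.
\]
The expected total weight is $(1+o(1))\,n^2q/(2f)$. Let $L(z)$ be the total weight of the present blocks that have $z$ as a resource.

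Fix a block $B$, and let $\E_B$ denote expectation conditioned on $B$ being present. Let $Y(B)$ be the total weight of the present blocks that share at least three vertices with $B$, including $B$ itself. We claim that
\begin{equation}\label{eq:overlap}
\E_B\,Y(B)=o(1).
\end{equation}
Consider the blocks $B'$ that map a given set $S\subseteq V(T)$, and no other vertex, into $V(B)$. Suppose that $S$ spans $e_1$ edges $a_ib_i$ and $e_2$ diagonals. There are $O(1)$ ways to map $S$. An item of $B'$ then has at most $A$, $D$ or $nD$ possible values, according to whether two, one or none of its entries are prescribed. So there are $O\big((nD)^un^{-|S|}(D/n)^{-e_1}\big)$ such blocks, and each is present with conditional probability at most $q^{f-e_2}$. Their expected weight is therefore
\[
O\big(n^2q\cdot n^{-|S|}p^{-e(S)}\big)=O\big(n^{2-\alpha-|S|+\alpha e(S)}\big).
\]
For $|S|\ge3$ this is $o(1)$ by Lemma~\ref{lem:pattern}(b), which proves \eqref{eq:overlap}.

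Now let $z$ be a resource of $B$. We have $L(z)\le Y(B)+L'(z)$, where $L'(z)$ counts only the blocks that share with $B$ just the two vertices of $z$.

If $z$ is an item or an output, no diagonal of such a block lies inside $V(B)$, so the block is present with conditional probability $q^f$. An item belongs to at most $u(nD)^{u-1}$ blocks, and an ordered pair is an output of at most $uD^2(nD)^{u-2}$ blocks. Since $u\le f$, we get
\[
\E_BL(z)\le\frac{nq}{2D}+o(1)\quad\text{for an item},\qquad \E_BL(z)=o(1)\quad\text{for an output}.
\]

If $z$ is a diagonal, let $\E_z$ denote expectation conditioned only on $z$ being an edge. By the choice of $\mu$, we have $\E_zL(z)=1+o(1)$. The variable $L'(z)$ has the same distribution under both conditionings, and it is at most $L(z)$. Thus $\E_BL(z)\le1+o(1)$ for every block $B$ with diagonal $z$, and
\[
\E_zL(z)^2=\sum_{B}\frac{q^{f-1}}{\mu}\,\E_BL(z)\le1+o(1),
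\]
where the sum runs over these blocks. By Chebyshev's inequality, $L(z)\le1+\eta/2$ with probability $1-o(1)$ given that $z$ is an edge. It follows that $L'(z)\le1+\eta/2$ with probability $1-o(1)$ given that $B$ is present. By \eqref{eq:overlap}, $L(z)\le1+\eta$ with conditional probability $1-o(1)$.

Let $\delta$ be given by Theorem~\ref{thm:kahn} for $r=2u+f$ and $\eta$. Call a present block $B$ \emph{good} if $Y(B)\le\delta$ and $L(z)\le1+\eta$ for each of its resources $z$. By the estimates above and Markov's inequality, a present block fails to be good with probability at most $unq/(2D)+o(1)\le\eta$.

Consider the hypergraph whose vertices are the resources and whose edges are the good blocks. The weights $1/((1+\eta)\mu)$ form a fractional matching. If two distinct resources belong to a good block $B$, then every block containing both shares at least three vertices with $B$, so the total weight of such blocks is at most $\delta$. Theorem~\ref{thm:kahn} now gives a family of disjoint good blocks whose expected size is at least
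\[
(1-o(1))\,\frac{(1-\eta)^2}{1+\eta}\cdot\frac{n^2q}{2f}\ \ge\ (1-4\eta)\,\frac qf\binom n2 .
\]
Each of these blocks covers $f$ edges, and no edge is covered twice.
\end{proof}

It remains to stack the layers and glue them into a surface.

\begin{proof}[Proof of Theorem~\ref{thm:binomial}(ii)]
As $\rho$ tends to $1/\alpha$, the quantity $1/(2\rho-1)$ tends to $\alpha/(2-\alpha)$. So we can choose a rational $\rho\in[1,1/\alpha)$ and $\eta\in(0,1)$ such that
\begin{equation}\label{eq:choice}
\frac12\Big(\frac1{2\rho-1}+7\eta\Big)m\le\Big(1+\frac\varepsilon2\Big)g^* .
\end{equation}
Let $T$, $u$ and $f$ be as above, and put $R=\lceil2u/\eta^2\rceil$ and $D=\lceil\eta np\rceil$. Write $G$ as the union of $R$ independent copies $G_1,\dots,G_R$ of $G(n,q)$, where $(1-q)^R=1-p$. Then $Rq=(1+o(1))p$, and $unq/D\le\eta$ for large $n$.

Start from the reservoir of all pairs $(x,x+j)$ with $x\in[n]$ and $1\le j\le D$, taken modulo $n$. In round $i=1,\dots,R$, apply Lemma~\ref{lem:layer} to $G_i$ and the current reservoir, which is independent of $G_i$. For each chosen block, remove its items from the reservoir and insert its outputs as new items. This preserves the width. The outputs inserted in one round are distinct pairs, so the multiplicity never exceeds $R+1$, and the lemma applies in every round.

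Let $\Gamma$ be the multigraph on $[n]$ with one edge for every item that was ever in the reservoir, and one edge for every edge of each $G_i$ left uncovered in round $i$. Each chosen block creates $u$ items and covers $f$ edges. Hence, for large $n$,
\begin{equation}\label{eq:size}
\E|E(\Gamma)|\le nD+\Big(\frac uf+4\eta\Big)Rq\binom n2\le\Big(\frac1{2\rho-1}+7\eta\Big)m .
\end{equation}

Each chosen block defines a directed cycle $x_1y_1x_2y_2\cdots x_uy_u$ in $\Gamma$, which alternates between the items that it removes and the items that it creates. We claim that $\Gamma$ has an orientable embedding in which all these cycles bound faces. Whenever one of the cycles enters a vertex $v$ along an edge $e$ and leaves along $e'$, we require $e'$ to follow $e$ in the cyclic order at $v$. An item $(x,y)$ is traversed from $y$ to $x$ by the block that creates it and from $x$ to $y$ by the block that removes it, and by no other block. So each edge at $v$ has at most one required successor and at most one required predecessor.

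These requirements contain no closed chain. Indeed, take an item in such a chain that was created as late as possible. It occurs in two requirements at $v$, so one of them comes from the block that removes it. That block pairs it with an item created in a later round, which is a contradiction. The requirements at $v$ therefore form disjoint paths, and they extend to a cyclic order. This proves the claim.

After taking a connected sum over the components, we have an embedding of $\Gamma$ in a surface of genus at most $|E(\Gamma)|/2$. Draw the diagonals of each chosen block as chords of its face, any two of which cross at most once. Then erase the items, and erase all but one copy of any edge that was drawn more than once. The result is a drawing of $G$ with at most $f$ crossings on each edge.

Let $\gamma_f(G)$ be the least $g$ with $\lcr_g(G)\le f$. By \eqref{eq:choice} and \eqref{eq:size}, we have $\E\,\gamma_f(G)\le(1+\varepsilon/2)g^*$. Adding an edge to a graph changes $\gamma_f$ by at most $1$, since the new edge can be drawn along a new handle. The Efron--Stein inequality then gives $\operatorname{Var}\gamma_f(G)\le p\binom n2=m$. Since $g^*=\Theta(m)$, Chebyshev's inequality shows that $\gamma_f(G)\le(1+\varepsilon)g^*$ with high probability. This proves (ii) with $K=f$.
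\end{proof}

\end{document}
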